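\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\tcov}{t_{\mathsf{cov}}}
\newcommand{\thit}{t_{\mathsf{hit}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cF}{\mathcal F}
\allowdisplaybreaks

\title{\textbf{Multiple Random Walks on Graphs:\\ The Covering Threshold to First Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When do $k$ independent random walks of length $t$ cover an $n$-vertex graph? For one walk, the Gaussian free field gives the answer to first order. For many short walks no comparable description has been available.

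First, we show that covering has a sharp threshold in the pair $(k,t)$. Secondly, we locate this threshold up to a factor $1+\eps$ in each coordinate, for every graph or digraph and every start distribution. The location is given by an explicit variational formula, and the side of the threshold on which $(k,t)$ lies can be decided in deterministic polynomial time. The only hypothesis is that each vertex is visited by at least $C_\eps\log\log(nk)$ walks in expectation. This yields a first-order characterisation of worst-case multiple cover times whenever they exceed the corresponding hitting times by such a factor. Thirdly, we prove unconditionally that on every connected graph, any number of walks from a common start vertex need $(1-o(1))n\log n$ steps in total, with high probability. This extends Feige's theorem and answers a question of Rivera, Sauerwald and Sylvester with the optimal constant.
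\end{abstract}

\section{Introduction}

The cover time of a graph is the time a random walk needs to visit every vertex. Using $k$ independent walks trades space for time, an idea that goes back to the connectivity algorithm of Broder, Karlin, Raghavan and Upfal \cite{BKRU}. Alon, Avin, Kouck\'y, Kozma, Lotker and Tuttle \cite{Alon} showed that the gain depends strongly on the graph, and asked which property of the graph determines it.

For a single walk there is a satisfactory theory. Matthews' bounds \cite{Mat} determine the cover time up to a factor $O((\log\log n)^2)$ \cite{KKLV}. Ding, Lee and Peres \cite{DLP} determined it up to a constant by means of the Gaussian free field. Ding \cite{Ding} and Zhai \cite{Zhai} obtained the leading constant when the cover time is much larger than the hitting time, and Meka \cite{Meka} showed how to compute that constant deterministically.

Much less is known for multiple walks. After the bounds of \cite{Alon,ER,ES}, Hermon and Sousi \cite{HS} proved that on reversible chains the cover time has order $\tcov/k$ as long as this exceeds the mixing time (for stationary starts, the relaxation time). Rivera, Sauerwald and Sylvester \cite{RSS} treated shorter walks through min-max bounds involving partial mixing times. Their bounds give the right order on many standard graphs, and they asked for a guarantee valid on all graphs. The main difficulty is that short walks from a given start are far from equilibrium and are stopped at a fixed time. The isomorphism theorem behind \cite{DLP,Ding,Zhai} does not apply to them.

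\subsection{Our Contribution}

Let $\Cov(\mu,k,t)$ be the probability that $k$ independent walks of length $t$, each started from the distribution $\mu$, visit every vertex. Let
\[
r(\mu,k,t)=k\cdot\min_{x}\Pr_\mu[\tau_x\le t]
\]
be the expected number of walks that reach the hardest vertex. Covering is unlikely when $r$ is small and likely when $r\ge 2\log n$. The problem is to decide what happens in between.

Section~\ref{sec:general} contains two results that need no assumption on $r$.
\begin{itemize}
\item Covering has a sharp threshold. For each fixed $\eps$, either $\Cov(\mu,k,t)\le e^{-\Omega(r)}$, or increasing $k$ and $t$ by a factor $1+\eps$ raises the probability to $1-e^{-\Omega(r)}$ (Theorem~\ref{thm:sharp}).
\item On every connected graph and for every $\mu$, if $k(t+1)\le(1-\eps)n\log n$ then $\Cov(\mu,k,t)=o(1)$ (Theorem~\ref{thm:feige}). The corresponding bound on the expected cover time of one walk is due to Feige \cite{Feige}. For multiple walks the order $n\log n$ was known when $k\ge n^{\Omega(1)}$ \cite{ES} and for stationary starts \cite{RSS}. The case of a common start vertex was left open in \cite{RSS}.
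\end{itemize}

Our main result is in Section~\ref{sec:formula}. We define a number $\Lambda(\mu,k,t)$, built from Green functions by matrix operations and entrywise powers. Theorem~\ref{thm:main} shows the following for every finite Markov chain, reversible or not, provided $r(\mu,k,t)\ge C_\eps\log\log(nk)$.
\begin{itemize}
\item If $\Lambda\ge1$, then $(1+\eps)k$ walks of length $(1+\eps)t$ cover with high probability.
\item If $\Lambda\le1$, then $(1-\eps)k$ walks of length $t$ fail to cover with high probability.
\item A deterministic algorithm finds a valid one of these two conclusions in time polynomial in the input size, $k$ and $1/\eps$.
\end{itemize}

Section~\ref{sec:worst} applies this to the question of Alon et al. For $k\ge C_\eps\log\log(nk)$ we obtain an explicit time $T$ with
\[
\tcov^{((1+\eps)k)}\le(1+2\eps)T+1
\qquad\text{and}\qquad
T\le\max\Bigl\{(1+\eps)\,\tcov^{((1-\eps)k)},\ C_\eps\log\log(nk)\cdot\thit^{(k)}\Bigr\}.
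\]
No assumption on mixing, degrees or symmetry is made. The characterisation has two limitations: it allows slack in both $k$ and $t$, and it does not resolve the range $r=O(\log\log(nk))$. In particular it complements, and does not contain, the single-walk results above.

\subsection{Novelty of Our Techniques}

We reveal the walks at random marks of increasing density. Given the marks, the pieces between them are independent bridges, and we use two facts about these. The first is that a bridge meets few vertices, which drives the lower bound. The second, Lemma~\ref{lem:structure}, is the main new ingredient. If there are about $N$ marks, then the ways in which typical vertices depend on them fall into $N^{1+O(\eps)}$ classes, however many vertices there are. This drives a matching union bound. The lemma uses no product structure in the endpoints of the bridges, which is what lets us impose a deadline and an arbitrary start.

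Several ideas are borrowed. Our formula has the nested form of the free energy of the generalised random energy model \cite{Der,CCP}. Conditioning on a coarse trace is standard in lower bounds on cover times, and truncated second moments over many scales appear in \cite{DPRZ}. The entropy computation in Lemma~\ref{lem:structure} is related to the entropy method of \cite{BDKY}. Replacing a fixed length by geometric ones follows \cite{RSS,HS}. Theorem~\ref{thm:sharp} is in the spirit of Aldous's concentration theorem \cite{Ald}, and choosing a scale with few returns, as we do for Theorem~\ref{thm:feige}, also appears in \cite{DK}.

\section{Notation \& Preliminaries}

Throughout, $P$ is an irreducible transition matrix on a set $V$ of $n\ge2$ vertices. A walk of length $t$ is a sample $X_0,\dots,X_t$ of the chain, and $\tau_x$ is the first time it is at $x$. We write $\tcov^{(k)}$ for the expected time until $k$ independent walks have visited every vertex, maximised over their start vertices. Similarly $\thit^{(k)}$ is the expected time until one of them visits a given vertex, maximised over that vertex and the starts. Logarithms are natural, $\|\cdot\|$ is the $\ell^1$ norm and $\circ$ is the entrywise product.

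For independent $Y_i\ge0$ we have
\begin{equation}\label{eq:prod}
\E\prod_iY_i\le\exp\sum_i(\E Y_i-1).
\end{equation}
We use Harris's inequality: decreasing events of a Poisson process are positively correlated \cite[Ch.~20]{LP}. We also use the Efron--Stein inequality \cite[Ch.~3]{BLM}: if $Z$ is a function of independent variables and $Z_i$ does not depend on the $i$th of them, then $\operatorname{Var}Z\le\sum_i\E(Z-Z_i)^2$.

\paragraph{Trajectories.}
A \emph{trajectory} with parameters $(J,\zeta)$ is a walk in which each visit lasts an exponential time of mean one and ends with a \emph{tick} with probability $\zeta$, independently. The trajectory stops at its $J$th tick. The ticks divide it into $J$ \emph{phases}.

Let $\eta\le1/10$ and let $\ell\ge\eta^{-8}$ be an integer. To \emph{imitate length $t$} we take $(J,\zeta)=(t+1,1)$ if $t<\ell^2$, and otherwise $J=\ell^2$ and $\zeta=J/((1+\eta)(t+1))$. In the first case the number $S$ of visits is exactly $t+1$. In both cases $J\le\ell^2$, $\E S\le(1+\eta)(t+1)$ and $\operatorname{Var}S\le(\E S/\ell)^2$, and Chernoff's bound gives
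\begin{equation}\label{eq:life}
\Pr\bigl[t+1\le S\le(1+3\eta)(t+1)\bigr]\ge1-e^{-20\ell}.
\end{equation}

\paragraph{Pieces.}
Let \emph{marks} fall at rate $\kappa(x)$ while the trajectory is at $x$. Cutting at all ticks and marks divides it into \emph{pieces}. The \emph{type} of a piece is the pair $(a,b)$ of its first and last vertices. A piece is a killed Markov chain with Green function $g=(I-(1-\zeta)P+\diag\kappa)^{-1}$. Given the types and the cause of each cut, the pieces are independent, and the law of each depends only on its type. A piece of type $(a,b)$ visits $x$ with probability
\begin{equation}\label{eq:hit}
\frac{g(a,x)\,g(x,b)}{g(x,x)\,g(a,b)}.
\end{equation}

\section{General Bounds on Covering}\label{sec:general}

The two results of this section are stated in Section~\ref{sec:genstate} and proved in Sections~\ref{sec:sharpproof} and~\ref{sec:feigeproof}.

\subsection{A Sharp Threshold and a Universal Lower Bound}\label{sec:genstate}

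\begin{theorem}\label{thm:sharp}
Let $1/\eta$ be a positive integer, $t\ge1$ and $r=r(\mu,k,t)$. At least one of the following holds:
\[
\Cov(\mu,k,t)\le e^{-\eta^3r/200},\qquad
\Cov\bigl(\mu,\lfloor(1+4\eta)k\rfloor,\,t+\lceil\eta t\rceil\bigr)\ge1-e^{-\eta^3r/200}.
\]
\end{theorem}

\begin{theorem}\label{thm:feige}
Fix $\eps,\gamma>0$. Consider $k$ independent simple or lazy random walks of length $t$ on a connected $n$-vertex graph, where $k(t+1)\le(1-\eps)n\log n$. Suppose that either the start vertices are independent with a common law, or they are arbitrary and $k\le n^{1-\gamma}$. Then the walks cover the graph with probability $o(1)$, uniformly as $n\to\infty$.
\end{theorem}

The complete graph shows that the constant in Theorem~\ref{thm:feige} is optimal for simple walks.

\subsection{Proof of the Sharp Threshold}\label{sec:sharpproof}

We use Kac's moment bound. Suppose $D=\sum_id_i$, where $d_i\ge0$ is adapted to a filtration $(\cF_i)$ and $\E[\sum_{i'\ge i}d_{i'}\mid\cF_i]\le b$ for all $i$. Then $\E D^q\le q!\,\E\sum_{i_1\le\dots\le i_q}d_{i_1}\cdots d_{i_q}\le q!\,b^{q-1}\E D$. Hence, for $0\le y<1/b$,
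\begin{equation}\label{eq:kac}
\E e^{yD}\le\exp\frac{y\,\E D}{1-yb},\qquad \E e^{-yD}\le\exp\bigl(-y(1-yb)\E D\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume $r>0$ and put $b=k/(\eta r)\ge1$ and $\theta=\eta/(100b)$. Consider a game with two kinds of move. For a cost of $1$ we may run a walk of length $t$ from $\mu$. For a cost of $b$ we may run one from a vertex of our choice. Let $\phi(U)$ be the least expected cost of visiting all of $U$. It is finite and increasing in $U$.

Let $D\ge0$ be the decrease of $\phi(\text{unvisited set})$ during one move. Then $\E D$ is at most the cost of the move, with equality for an optimal move. Write $D=\sum d_i$, where $d_i$ is the decrease caused by $X_i$. The remainder of the walk from $X_i$ is part of a move of the second kind, so \eqref{eq:kac} applies.

Suppose $\phi(V)\ge(1+\eta)k$. If $k$ moves of the first kind cover $V$, their decreases sum to $\phi(V)$. By \eqref{eq:kac} this has probability at most $\exp(\theta k/(1-\theta b)-\theta\phi(V))\le e^{-\theta\eta k/2}$, which is the first alternative.

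Otherwise, simulate an optimal strategy using walks of length $t+\lceil\eta t\rceil$ from $\mu$. A move of the first kind uses one walk. A move of the second kind is built in $1/\eta$ stages. In each stage we draw walks until one visits the current vertex by time $t$, and append the $\lceil\eta t\rceil$ steps that follow its first visit. A stage uses at most $k/r$ walks in expectation. So the number $N$ of walks used by a move satisfies \eqref{eq:kac}, with $d_i=\one\{N\ge i\}$, and $\E N\le\E D$. Cauchy--Schwarz and \eqref{eq:kac} now give $\E e^{\theta N-(1+\eta)\theta D}\le1$ for each move, conditionally on the past. The total number of walks used therefore satisfies $\E e^{\theta N_{\rm tot}}\le e^{(1+\eta)\theta\phi(V)}\le e^{(1+\eta)^2\theta k}$. It exceeds $(1+4\eta)k$ with probability at most $e^{-\theta\eta k}$.
\end{proof}

\subsection{Proof of the Lower Bound}\label{sec:feigeproof}

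We may assume $\eps<1$ and $\gamma\le\eps/100$.

\begin{lemma}\label{lem:sets}
Let $B_i\subseteq V$ be independent random sets and $p_i(x)=\Pr[x\in B_i]$. Suppose that
\begin{enumerate}[(a)]
\item $\sum_i\E|B_i|\le(1-\eps/2)n\log n$;
\item all but $o(n)$ vertices satisfy $\max_ip_i(x)\le\eps/8$;
\item $\sum_i\Pr[|B_i|>n^{2\gamma}]\le n^{-2}$.
\end{enumerate}
Then $\Pr[\bigcup_iB_i=V]=o(1)$.
\end{lemma}

\begin{proof}
By (a), (b) and Markov's inequality, at least $\eps n/5$ vertices satisfy both $\sum_ip_i(x)\le(1-\eps/4)\log n$ and $\max_ip_i(x)\le\eps/8$. Let $Z$ count those that lie in no $B_i$. Since $1-p\ge e^{-p/(1-p)}$, we have $\E Z\ge(\eps/5)n^{\eps/8}$. Let $Z_i$ be the same count with $B_i$ omitted. Then $0\le Z_i-Z\le|B_i|$. Also $\sum_i\E(Z_i-Z)\le2\log n\cdot\E Z$, because $\sum_ip_i(x)/(1-p_i(x))\le2\log n$ for the vertices counted. The Efron--Stein inequality gives $\operatorname{Var}Z\le2n^{2\gamma}\log n\cdot\E Z+1=o((\E Z)^2)$.
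\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feige}]
If $k>n^{1-\gamma}$, the walks are identically distributed and visit at most $n^\gamma\log n$ vertices each, so Lemma~\ref{lem:sets} applies to their ranges. Assume then that $k\le n^{1-\gamma}$, and condition on the starts. By \eqref{eq:life} we may replace the walks by trajectories imitating length $t$, with $\eta=\eps/10$ and $\ell=\lceil\log n\rceil$.

Let $g_\rho$ be the Green function of a piece when $\kappa\equiv\rho$. Put $h_\rho(x,y)=g_\rho(x,y)/g_\rho(y,y)$, the probability that a piece from $x$ visits $y$. We may assume that every vertex is visited with probability at least $1/\log n$, or there is nothing to prove. The expected total time at $x$ is then at least $g_0(x,x)/\log n$. So all but $n/\log n$ vertices have $g_0(x,x)\le\log^3n$, whereas $g_\rho(x,x)\ge1/2$ for $\rho\le1$.

Divide $[n^{-\gamma/2},n^{-\gamma/4}]$ into $\Omega(\log n/\log\log n)$ intervals $[\rho,\rho']$ with $\rho'=\rho\log^5n$. Averaging $\log(g_\rho(x,x)/g_{\rho'}(x,x))$, we find an interval for which all but $o(n)$ vertices are \emph{flat}, meaning
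\[
g_{\rho'}(x,x)\ge\bigl(1-(\log n)^{-1/2}\bigr)g_\rho(x,x).
\]
Use marks of rate $\rho$, and condition on the types of the pieces and the causes of the cuts. We check that with probability $1-o(1)$ the ranges of the pieces satisfy Lemma~\ref{lem:sets}. Their total size is at most the number of visits plus the number of marks, so (a) follows from the bounds on $\E S$ and $\operatorname{Var}S$. The expected number of pieces is at most $kJ+\rho n\log n\le2\rho n\log n$. Each visit is interrupted by a mark with probability $\rho/(1+\rho)$, which gives (c).

It remains to prove (b). Let $c(x,y)^2=h_\rho(x,y)h_\rho(y,x)$, the probability that a piece from $x$ visits $y$ and then $x$. Add extra marks at rate $\rho'-\rho$. The piece is at $x$ at some time after the first extra mark with probability $1-g_{\rho'}(x,x)/g_\rho(x,x)$. Hence, for flat $x$,
\begin{equation}\label{eq:flat}
c(x,y)^2\le h_{\rho'}(x,y)+(\log n)^{-1/2},\qquad\text{where}\quad\sum_yh_{\rho'}(x,y)\le2/\rho'.
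\end{equation}
By reversibility $h_\rho(x,y)=c(x,y)u(y)/u(x)$, with $u(x)^2=\deg(x)/g_\rho(x,x)$. So a piece $B$ of type $(a,b)$ visits $x$ with probability $p(x)=c(a,x)c(x,b)/c(a,b)$. It visits $x$ and then $y$ with probability $p(y)c(x,y)c(a,x)/c(a,y)$. Let $A$ be a nonempty set of flat vertices with $p(x)>\eps/8$, on which $c(a,\cdot)$ varies by a factor of at most two. By \eqref{eq:flat},
\[
(\eps|A|/8)^2\le\E|B\cap A|^2\le4\sum_{x,y\in A}c(x,y)\le4|A|^2\sqrt{2/(\rho'|A|)+o(1)},
\]
so $|A|=O(1/\rho')$.

With probability $1-o(1)$ there are at most $\rho n\log^2n$ pieces, and all of them have $h_\rho(a,b)\ge n^{-3}$, hence $c(a,b)\ge n^{-4}$. Since $p(x)>\eps/8$ implies $c(a,x)\ge\eps c(a,b)/8$, each piece needs only $O(\log n)$ sets $A$. The number of flat vertices violating the bound in (b) is thus $O(\rho n\log^3n/\rho')=o(n)$.
\end{proof}

\section{Locating the Threshold}\label{sec:formula}

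We define $\Lambda$ in Section~\ref{sec:def} and state our results about it in Sections~\ref{sec:mainstate} and~\ref{sec:structstate}. The proofs follow in the remaining subsections.

\subsection{The Variational Formula}\label{sec:def}

Fix $\mu$, $k$, $t\ge1$ and $\eps\in(0,1)$. With $C$ a sufficiently large absolute constant, set
\[
\eta=1/\lceil C/\eps\rceil,\qquad \ell=\max\{\lceil\log(nk)\rceil,\eta^{-8}\},\qquad H=\eta^{-4}\log\ell,\qquad r_0=\eta^{-8}\log\ell .
\]
We assume throughout this section that $r(\mu,k,t)\ge r_0$.

Let $\nu$ be $k$ times the law of a trajectory from $\mu$ imitating length $t_1=t+\lceil\eta t\rceil$. The \emph{mass} of a class of objects is the $\nu$-integral of their number. Let $M(x)$ be the mass of visits to $x$, and let $r_x\ge1$ be the mass of trajectories visiting $x$. Only the vertices of $V^*=\{x:r_x\le10\ell\}$ are in danger of being missed. Fix a nonempty set $W\subseteq V^*$.

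\paragraph{Scales.}
Define integers $N_1<\dots<N_L$ downwards, by $N_L=\max\{|W|,e^H\}$ and $N_j=\lceil N_{j+1}^{1-\eta}\rceil$, continuing while $N_j\ge e^H$. Put $h_0=0$, $h_j=\log N_j$, $\Theta_j=N_j^{\eta/100}$ and $\delta_j=\Theta_j^{-2}$. Then $h_L\le\ell$ and
\begin{equation}\label{eq:scales}
H\le h_1\le2H,\qquad 1+\eta\le\frac{h_{j+1}}{h_j}\le\frac1{1-\eta},\qquad L\le\frac{2\log\ell}{\eta},\qquad \Theta_j\ge\ell^{100j}.
\end{equation}

\paragraph{Bridges.}
Let $\rho_0=0$ and $\rho_j=N_j/|W|$. At $x\in W$, let \emph{$j$-marks} fall at rate $\rho_j/M(x)$, coupled so that every $j$-mark is a $(j+1)$-mark. The $j$-marks have mass $N_j$. They define \emph{$j$-pieces}, with Green function $g_j$; the $0$-pieces are the phases. Put
\[
G_j(a,b)=g_j(a,b)/M(b),\qquad M_j(x)=1/G_j(x,x).
\]
Then $M_j(x)$ is the mass of $j$-pieces that visit $x$. It is nondecreasing in $j$, and $r_x\le M_0(x)\le Jr_x$.

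If a trajectory has a $j$-mark, its \emph{$j$-bridges} are its $j$-pieces. Otherwise the whole trajectory is a single $j$-bridge, of the \emph{blank} type $\varnothing$. Every $j$-bridge is a union of $(j+1)$-bridges. Given the types of the $j$-bridges and the causes of the cuts between them, they are independent, with laws determined by their types. Let $\nu_j(Z)$ be the mass of $j$-bridges of type $Z$; types of mass zero are ignored. Let $p_j^x(Z)$ be the probability that such a bridge visits $x$. Note that $\sum_Z\nu_j(Z)p_j^x(Z)\le M_j(x)$.

\paragraph{Weights.}
The \emph{depth} $d$ of $x\in W$ is the least $j\in\{1,\dots,L-1\}$ with $M_j(x)>\Theta_j$, or $L$ if there is none. Let $\lambda\in\prod_{1\le j<d}[1/N_j,1]$. Starting from $\bar w_{d-1}=1-p^x_{d-1}$, define functions of the type, for $j=d-1,\dots,1$, by
\begin{equation}\label{eq:rec}
v_j=\delta_j+(1-\delta_j)\bar w_j,\qquad w_j=v_j^{\lambda_j},\qquad \bar w_{j-1}(Z)=\E\prod_Bw_j(B).
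\end{equation}
The product runs over the $j$-bridges $B$ inside a $(j-1)$-bridge of type $Z$. By convention, a product of $w_d$ means the indicator that $x$ is not visited, so the last formula also holds for $j=d$. Induction gives
\begin{equation}\label{eq:dom}
1\ge w_j\ge v_j\ge\bar w_j\ge1-p_j^x .
\end{equation}

\begin{definition}
Let $c=k(1-\bar w_0(\varnothing))$ and $m_j=\lambda_1\cdots\lambda_{j-1}$. The \emph{score} of $x$ in $W$, and the score of $(\mu,k,t)$, are
\[
\Lambda_W(x)=\max_\lambda\frac{c}{\sum_{j=1}^dm_j(h_j-h_{j-1})},\qquad
\Lambda(\mu,k,t)=\min_{\emptyset\ne W\subseteq V^*}\ \operatorname*{median}_{x\in W}\ \Lambda_W(x).
\]
We take the lower median, and set $\Lambda=\infty$ if $V^*$ is empty.
\end{definition}

Informally, the choice $\lambda\equiv1$ compares $r_x$ with $\log|W|$, as a union bound would. Taking $\lambda_j<1$ discounts rare configurations of $j$-bridges on which many vertices are missed together. The minimum over $W$ plays the same role as the choice of subset in Matthews' lower bound.

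\subsection{Upper and Lower Bounds by the Score}\label{sec:mainstate}

Write $k^+=\lceil(1+\eps)k\rceil$ and $k^-=\lfloor(1-\eps)k\rfloor$.

\begin{theorem}\label{thm:main}
Suppose that $r(\mu,k,t)\ge r_0$.
\begin{enumerate}[(i)]
\item If $\Lambda(\mu,k,t)\ge1$, then any $k^+$ independent walks of length $\lceil(1+\eps)t\rceil$ whose start laws have average $\mu$ cover $V$ with probability at least $1-\ell^{-3}$.
\item If $\Lambda(\mu,k,t)\le1$, then $\Cov(\mu,k^-,t)\le\ell^{-3}$.
\item For rational $P$ and $\mu$, a deterministic algorithm answers \emph{yes} or \emph{no} in time polynomial in $k$, $1/\eps$ and the binary length of $(P,\mu,t)$. The answer yes implies the conclusion of (i), and the answer no implies the conclusion of (ii).
\end{enumerate}
\end{theorem}

The theorem follows from two statements about a single set $W$. The first refers to a set $W^\circ\subseteq W$, supplied by Lemma~\ref{lem:structure} below.

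\begin{proposition}\label{prop:upper}
Take $k^+$ independent trajectories whose laws sum to $(k^+/k)\nu$. With probability at least $1-\ell^{-5}$, they visit every $x\in W^\circ$ with $\Lambda_W(x)\ge1-\eta$.
\end{proposition}

\begin{proposition}\label{prop:lower}
If $\Lambda_W(x)\le1$ for at least half of the vertices of $W$, then a Poisson process of trajectories with intensity $(1-11\eta)\nu$ misses some vertex with probability at least $e^{-6H}$.
\end{proposition}

\subsection{The Structure of Bridges}\label{sec:structstate}

For $1\le j<L$, the \emph{$j$-profile} of $x\in W$ is the function on non-blank types given by
\[
O_x(a,b)=\frac{\nu_j(a,b)\,p_j^x(a,b)}{M_j(x)}=s(a,b)\,G_j(a,x)\,G_j(x,b),\qquad s(a,b)=\frac{\nu_j(a,b)}{G_j(a,b)} .
\]
The two expressions agree by \eqref{eq:hit}, and $\|O_x\|\le1$. The next lemma says that there are few distinct profiles, and that all finer scales affect $\bar w_j$ through just one further number.

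\begin{lemma}\label{lem:structure}
There is a set $W^\circ\subseteq W$ with $|W^\circ|\ge3|W|/4$ such that the following hold for each $1\le j<L$.
\begin{enumerate}[(i)]
\item $W^\circ$ can be split into at most $5N_{j+1}$ \emph{$j$-groups}, within which $\|O_x-O_z\|\le16\Theta_j^{-40}$.
\item For every $x\in W^\circ$ of depth greater than $j$ and every $\lambda$, there is $\theta\in[0,\Theta_j^2]$ with
\[
\sum_{Z\ne\varnothing}\bigl|\nu_j(Z)(1-\bar w_j(Z))-\theta O_x(Z)\bigr|\le\Theta_j^{-38}.
\]
\end{enumerate}
\end{lemma}

Vertices of depth less than $L$ lie in clusters that are visited almost simultaneously.

\begin{lemma}\label{lem:cluster}
Let $z\in W^\circ$ have depth $j<L$. There is a set $\mathsf{Bad}(z)$ of trajectories, of mass at most $\Theta_j^{-1/4}$, with the following property. For each $x$ of depth $j$ in the $j$-group of $z$, the trajectories outside $\mathsf{Bad}(z)$ that visit $z$ but not $x$ have mass at most $e^{-10\ell}$.
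\end{lemma}

\subsection{Proofs of Lemmas in Section~\ref{sec:structstate}}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Fix $j$ and write $G=G_j$, $G'=G_{j+1}$ and $\Theta=\Theta_j$. Let $\sigma=\rho_{j+1}-\rho_j$, $D=\sigma\diag(\one_W)$ and $K=\sigma G'$. By \eqref{eq:scales}, $\sigma\ge\Theta^{100}N_j/(2|W|)$. Sums over $x$ and $y$ run over $W$. The resolvent identity reads
\begin{equation}\label{eq:res}
G=G'+G'DG=G'+GDG'.
\end{equation}

The $j$-pieces have total mass $Q=Jk+N_j$. Let $\alpha(a)$ and $\omega(b)$ be the masses of those starting at $a$ and ending at $b$. Those of type $(a,b)$ have mass $\alpha(a)G(a,b)\omega(b)$, and $\alpha G\equiv1\equiv G\omega$. Summing the path inequality $G(a,b)\ge G(a,v)G(v,b)/G(v,v)$ against $\alpha$ or against $\omega$ gives the first bound below. The second follows from $\alpha(a)G(a,a)\le1$ and $G(b,b)\omega(b)\le1$:
\begin{equation}\label{eq:basic}
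G(a,b)\le\min\{G(a,a),G(b,b)\},\qquad \nu_j(a,b)\le\frac{Q\,G(a,b)}{\max\{G(a,a),G(b,b)\}} .
\end{equation}
At level $j+1$, both $\alpha$ and $\omega$ are at least $\sigma$ on $W$. Hence every row and every column of $K$ has sum at most $1$ over $W$. Finally, the non-blank $j$-bridges have mass at most $(J+1)N_j$.

\medskip\noindent\textbf{Step 1: an entropy bound.} Define
\begin{align*}
e_1(x)&=\sum_{a,b}s(a,b)\,G(a,x)\Bigl[G'(x,b)+\sum_yK(x,y)\,|G(y,b)-G(x,b)|\Bigr],\\
e_2(x)&=\sum_{a,b}s(a,b)\Bigl[G'(a,x)+\sum_y|G(a,y)-G(a,x)|\,K(y,x)\Bigr]G(x,b),\\
e_3(x)&=\sum_yK(x,y)\,\|O_x-O_y\| .
\end{align*}
We show that $\sum_x(e_1+e_2+e_3)(x)\le\Theta^{-49}|W|$.

Fix $(a,b)$ and put $f=G(\cdot,b)$, $g=G(a,\cdot)$ and $\chi=\log(G(b,b)/f)\ge0$. Consider
\[
\Phi(a,b)=\sum_{x,y}g(x)K(x,y)\Bigl[f(y)\log\frac{f(y)}{f(x)}-f(y)+f(x)\Bigr].
\]
By \eqref{eq:res}, $\sum_yK(x,y)f(y)=f(x)-G'(x,b)$ and $\sum_xg(x)K(x,y)=g(y)-G'(a,y)$. In particular, terms with $f(x)=0$ vanish. Writing the logarithm as $\chi(x)-\chi(y)$, we get
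\[
\sigma\Phi(a,b)\le\sum_yK(a,y)f(y)\chi(y)+\sum_xg(x)K(x,b).
\]
Both $\sum_yK(a,y)f(y)$ and the last sum are at most $G(a,b)$. Moreover $f\log(G(a,b)/f)\le G(a,b)$. With \eqref{eq:basic}, this gives
\[
\sigma\Phi(a,b)\le G(a,b)\Bigl(2+\log\frac{G(b,b)}{G(a,b)}\Bigr)\le G(a,b)\Bigl(2+\log\frac{Q}{\nu_j(a,b)}\Bigr).
\]
Multiply by $s(a,b)$ and sum, treating the types of mass below $n^{-2}$ separately. We obtain
\[
\sum_{a,b}s(a,b)\Phi(a,b)=O(\ell JN_j/\sigma)=O(\ell^3\Theta^{-100}|W|).
\]

Now $(u-v)^2\le2(u+v)(u\log(u/v)-u+v)$ for $u,v\ge0$, and
\[
\sum_{a,b,x,y}s(a,b)g(x)K(x,y)(f(x)+f(y))\le2\sum_x\|O_x\|\le2|W|.
\]
By Cauchy--Schwarz, the terms with absolute values contribute $O(\ell^{3/2}\Theta^{-50}|W|)$ to $\sum_xe_1(x)$. The remaining terms contribute at most $(J+1)N_j/\sigma$. So $\sum_xe_1(x)\le\Theta^{-49}|W|/4$. Every fact used is invariant under transposing $G$, $G'$ and $s$, so the same bound holds for $e_2$. The triangle inequality gives $\sum_xe_3(x)\le\sum_x(e_1+e_2)(x)$, and the claim follows.

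Let $W^\circ$ consist of the vertices with $e_1+e_2+e_3\le\Theta_j^{-40}$ for every $j$. By Markov's inequality and \eqref{eq:scales}, $|W^\circ|\ge3|W|/4$.

\medskip\noindent\textbf{Step 2: proof of (i).} Put $\xi=\Theta^{-40}$. The vertices of $W^\circ$ with $\|O_x\|<2\xi$ form one group. Let $x$ be any other vertex of $W^\circ$. By \eqref{eq:res}, $\|O_x\|(1-\sum_yK(x,y))\le e_1(x)$, so $\sum_yK(x,y)\ge1/2$. As $e_3(x)\le\xi$, the vertices $y$ with $\|O_x-O_y\|\le4\xi$ carry $K(x,\cdot)$-weight at least $1/4$. Also $K(x,y)\le\sigma/M_{j+1}(y)\le\rho_{j+1}$, so there are at least $|W|/(4N_{j+1})$ of them. A maximal set of such vertices $x$ with profiles more than $8\xi$ apart therefore has at most $4N_{j+1}$ members. Assign each remaining vertex to a nearest member.

\medskip\noindent\textbf{Step 3: proof of (ii).} If $x$ has depth $j+1$, take $\theta=M_j(x)$. Otherwise $M':=M_{j+1}(x)\le\Theta_{j+1}\le\Theta^2$. Put $U=G'\circ(1-w_{j+1})$. By \eqref{eq:dom}, $U(a,b)\le M'G'(a,x)G'(x,b)$. We have
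\begin{equation}\label{eq:matrix}
G\circ\bar w_j=\sum_{i\ge0}\bigl((G'-U)D\bigr)^i(G'-U).
\end{equation}
Subtract this from $G=\sum_i(G'D)^iG'$ and split at the first factor $U$. This gives
\[
G\circ(1-\bar w_j)=F(I+DG),\qquad F=\sum_{i\ge0}\bigl((G'-U)D\bigr)^iU .
\]
Since $F\le(I+GD)U$, we have $F(a,b)\le M'G(a,x)G'(x,b)$. With $\psi=FD\one$, it follows that
\begin{equation}\label{eq:half}
\sum_{a,b}s(a,b)\bigl|G(a,b)(1-\bar w_j(a,b))-\psi(a)G(x,b)\bigr|\le M'e_1(x).
\end{equation}
As $G'D$ is substochastic, $0\le\psi\le1$. Also $\psi=UD\one+(G'-U)D\psi$. Hence $\psi=(I+GD)u$, where $u=UD(\one-\psi)$ satisfies $0\le u\le M'G'(\cdot,x)$. Let $\theta=\sigma\sum_yu(y)\le M'$. Then
\[
|\psi(a)-\theta G(a,x)|\le M'\Bigl[G'(a,x)+\sum_y|G(a,y)-G(a,x)|\,K(y,x)\Bigr].
\]
Multiply by $s(a,b)G(x,b)$, sum, and add \eqref{eq:half}. The total error is at most $M'(e_1+e_2)(x)\le\Theta^{-38}$.
\end{proof}

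\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Write $\Theta=\Theta_j$ and let $x\ne z$ be as in the statement. At both $x$ and $z$ we have $M_0/M_j\le10\ell^3/\Theta\le\Theta^{-9/10}$. Let $f(b)$ be the probability that a phase from $b$ avoids $z$.

Each phase that visits $z$ has exactly one last $j$-piece that does so. A piece that visits $z$ and ends at $b$ is that last piece with probability at least $f(b)$. Hence $\sum_{a,b}O_z(a,b)f(b)\le M_0(z)/M_j(z)$. By the Markov property at the first visit of a piece to $x$, a $j$-piece from $x$ ends in a tick with probability at most $M_0(x)/M_j(x)$. Likewise it ends in a mark at $b$ with probability at most $\sum_aO_x(a,b)$. Therefore
\[
f(x)\le2\Theta^{-9/10}+\|O_x-O_z\|\le\Theta^{-1/2}.
\]
The same holds with $x$ and $z$ exchanged. So a phase from $z$ visits $x$ and then $z$ with probability at least $1-2\Theta^{-1/2}$.

Let $q$ be the probability that a visit to $z$ is the last in its phase. Let $q'$ be the probability that the phase returns to $z$ and visits $x$ before the first return. We have shown that $q'/(q+q')\ge1-2\Theta^{-1/2}$, so $q'\ge q\Theta^{1/2}/4$. Also $q=M_0(z)/M(z)\le\Theta^{-1/3}$, as $M(z)\ge M_j(z)-1$.

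Let $\mathsf{Bad}(z)$ consist of the trajectories that visit $z$ and return to it fewer than $\Theta^{-1/3}/q$ times in the first phase in which they do so. Its mass is at most $2r_z\Theta^{-1/3}\le\Theta^{-1/4}$. Given the number of returns, the excursions are independent and each visits $x$ with probability at least $q'$. The mass in the statement is thus at most $r_z\exp(-\Theta^{1/6}/4)\le e^{-10\ell}$.
\end{proof}

\subsection{Proof of the Upper Bound}

Call $\lambda$ a \emph{grid point} if each $\lambda_j$ is an integer power of $1+1/\ell$. There are at most $\ell^3$ choices for each coordinate. Rounding $\lambda$ up to a grid point does not decrease $c$, and multiplies each $m_j$ by at most $(1+1/\ell)^L\le1+\eta/4$. With $m_{d+1}=0$, we also use summation by parts: for $y_0=0$,
\begin{equation}\label{eq:abel}
\sum_{j=1}^dm_j(y_j-y_{j-1})=\sum_{j=1}^d(m_j-m_{j+1})y_j,\qquad\text{where }m_j-m_{j+1}\ge0 .
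\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
An \emph{item} is a pair $o=(x,\lambda)$, with $x\in W^\circ$ and $\lambda$ a grid point, such that
\[
c\ge(1-2\eta)\Sigma,\qquad\text{where }\Sigma=\sum_{j=1}^d m_j(h_j-h_{j-1})\ge H.
\]
Every vertex in the statement belongs to an item. A superscript $o$ indicates the item used in \eqref{eq:rec}.

\medskip\noindent\textbf{Step 1: representatives.} For each $j$, we divide the items of depth at least $j$ into \emph{$j$-classes}. Two items $o,o'$ in a class have the same $\lfloor c\rfloor$ and the same $\lambda_1,\dots,\lambda_{j-1}$, and one of the following holds.
\begin{itemize}
\item Both have depth $j$. Their vertices are in one $j$-group if $j<L$, and are equal if $j=L$.
\item Both have depth greater than $j$, they have the same $\lambda_j$, and $\sum_Z\nu_j(Z)|\bar w_j^o(Z)-\bar w_j^{o'}(Z)|\le3\Theta_j^{-4}$.
\end{itemize}
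By Lemma~\ref{lem:structure}, the last inequality is ensured by fixing the $j$-group and fixing two numbers to within $\Theta_j^{-4}$. These are $\theta\le\Theta_j^2$ and $\nu_j(\varnothing)(1-\bar w_j(\varnothing))\le10\ell$. Since also $c\le10\ell$, we need only $O(N_j^{1/(1-\eta)}\Theta_j^{13})$ classes, which is at most $N_j^{1+2\eta}$.

Choose a representative of each class. For an item $o$ of depth $d$, let $o_d$ represent its $d$-class, and recursively let $o_j$ represent the $j$-class of $o_{j+1}$. Thus $o_j$ determines $o_1,\dots,o_{j-1}$.

\medskip\noindent\textbf{Step 2: errors.} For $j<L$ we define \emph{error functions} of a trajectory. For each representative $o_{j+1}$, take
\[
E=\min\Bigl\{1,\ \sum_{j\text{-bridges }B}\bigl|\log v_j^{o_{j+1}}(B)-\log v_j^{o_j}(B)\bigr|\Bigr\}.
\]
For each $j$-representative of depth $j$, with vertex $z$, take $E=\one_{\mathsf{Bad}(z)}$. There are at most $N_j^2$ such functions. Each has $\int E\,d\nu\le\Theta_j^{-1/4}$, by Lemma~\ref{lem:cluster} or because $v_j\ge\delta_j$.

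Put $A=2000/\eta$. Applying \eqref{eq:prod} to $\Theta_j^{E/4}\le1+\Theta_j^{1/4}E$ shows that the sum of $E$ over our trajectories exceeds $A$ with probability at most $e^3N_j^{-5}$. Let $\mathcal G$ be the event that none of these sums exceeds $A$, and that none of the trajectories of mass at most $e^{-10\ell}$ in Lemma~\ref{lem:cluster} occurs, for any pair $x,z$. Then $\Pr[\mathcal G^c]\le\ell^{-6}$.

\medskip\noindent\textbf{Step 3: a union bound at each scale.} Delete each trajectory independently with probability $\eta$. The survivors have intensity $\beta\nu$, where $\beta=(1-\eta)k^+/k\ge1+10\eta$. With products over the bridges of the survivors, put
\[
R_1=e^{\beta c^{o_1}}\prod_{1\text{-bridges}}w_1^{o_1},\qquad
R_j=\prod_{j\text{-bridges}}w_j^{o_j}\Big/\prod_{(j-1)\text{-bridges}}v_{j-1}^{o_j}\quad(j\ge2).
\]
Then $R_1\cdots R_j$ is determined by $o_j$. It equals $e^{\beta c^{o_1}}$ times the product, over the survivors, of a function $Y$ of one trajectory. Integrating out the levels from finest to coarsest, and using $\bar w_i\le v_i$, gives $\int Y\,d\nu\le k-c^{o_1}$. By \eqref{eq:prod}, $\E[R_1\cdots R_j]\le1$. So, except with probability $\sum_jN_j^{-\eta}\le Le^{-\eta H}$,
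\begin{equation}\label{eq:barrier}
\log(R_1\cdots R_j)\le(1+3\eta)h_j\qquad\text{for all $j$ and all representatives $o_j$.}
\end{equation}

\medskip\noindent\textbf{Step 4: a missed vertex violates \eqref{eq:barrier}.} Suppose that $\mathcal G$ holds and that the vertex of an item $o$ is missed. At most $AL$ trajectories give the value $1$ to one of the error functions along $o_1,\dots,o_d$. With conditional probability at least $\eta^{AL}$, all of them are deleted. The survivors then miss the vertex of $o_d$. Taking $m_j$, $c$ and $\Sigma$ from $o$, we get
\begin{align*}
\sum_{j=1}^dm_j\log R_j&=\beta c^{o_1}+\sum_{j<d}m_{j+1}\sum_{j\text{-bridges}}\bigl(\log v_j^{o_j}-\log v_j^{o_{j+1}}\bigr)\\
&\ge\beta(c-1)-A\sum_{j<d}m_{j+1}\ \ge\ \bigl(\beta(1-3\eta)-\eta\bigr)\Sigma\ >\ (1+3\eta)\Sigma .
\end{align*}
Here we used $A\le\eta(h_{j+1}-h_j)$. By \eqref{eq:abel}, this contradicts \eqref{eq:barrier}. The probability of missing the vertex of some item is therefore at most $\ell^{-6}+\eta^{-AL}Le^{-\eta H}$. This is at most $\ell^{-5}$, because $AL=O(\eta^{-2}\log\ell)$ and $\eta H=\eta^{-3}\log\ell$.
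\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose a set $W'\subseteq W$ of at least $|W|/(2L)$ vertices with score at most $1$ and a common depth $d$.

\medskip\noindent\textbf{Step 1: a change of measure.} Fix $x\in W'$ and $\lambda$. For $1\le j<d$, \emph{excuse} each $j$-bridge independently with probability $\delta_j$. These coins, tossed separately for each $x$, are now part of the trajectory. A bridge is \emph{live} if it lies in no excused bridge of a smaller level. For $j<d$, let $\cF_j$ record the types and cuts of the bridges of level at most $j$, and the coins of levels below $j$. Let $\cF_d$ record everything.

For a $j$-bridge $B$, let $\xi_B=1$ if $B$ is excused. Otherwise let $\xi_B$ be the product of $w_{j+1}$ over the bridges inside $B$. Then $\E[\xi_B\mid\cF_j]=v_j(B)$, so the functions
\[
f_1=\prod_{1\text{-bridges}}w_1,\qquad f_{j+1}=f_j\prod_{\text{live $j$-bridges }B}\frac{\xi_B}{v_j(B)}
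\]
form a martingale under $\nu$, with integral $k-c$. Put $I_0=0$, $a_d=0$ and
\[
I_j=\int(f_j\log f_j-f_j+1)\,d\nu,\qquad a_j=\int f_j\sum_{\text{live $j$-bridges}}\log(1/v_j)\,d\nu\quad(j<d).
\]
The $I_j$ are nondecreasing, by Jensen's inequality. With $a_0=c$ and $\lambda_d=1$, the definitions give $I_j-I_{j-1}=a_{j-1}-\lambda_ja_j$. Consequently
\begin{equation}\label{eq:info}
\sum_{j=1}^dm_j(I_j-I_{j-1})=c\qquad\text{and}\qquad a_j\le I_d .
\end{equation}

\medskip\noindent\textbf{Step 2: choosing $\lambda$.} We claim that some $\lambda$ satisfies
\begin{equation}\label{eq:budget}
I_j\le h_j\qquad\text{for all }1\le j\le d.
\end{equation}
Let $j<d$. By \eqref{eq:info}, $m_jI_j\le c$. Applying Jensen's inequality repeatedly in \eqref{eq:rec}, and then \eqref{eq:dom}, gives
\[
c\le k\log(1/\bar w_0(\varnothing))\le m_{j+1}\sum_Z\nu_j(Z)\log(1/v_j(Z))\le m_{j+1}M_j(x)/\delta_j .
\]
So $I_j\le\lambda_j\Theta_j^3$, which is less than $h_j$ when $\lambda_j=1/N_j$.

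Each $I_j$ is continuous in $\lambda$, by dominated convergence applied one level at a time, since $0\le\xi_B/v_j(B)\le1/\delta_j$. Consider the map that sends each $\lambda_j$ to the point of $[1/N_j,1]$ nearest to $\lambda_j+h_j-I_j$. By Brouwer's theorem it has a fixed point. There $I_j\le h_j$ for $j<d$, with equality unless $\lambda_j=1$. Thus $(m_j-m_{j+1})(I_j-h_j)=0$ for $j<d$. Now $\Lambda_W(x)\le1$, together with \eqref{eq:info} and \eqref{eq:abel}, gives $I_d\le h_d$. Fix such a $\lambda$ for each $x\in W'$.

\medskip\noindent\textbf{Step 3: the first moment.} Let $\Pr$ and $\mathbb Q_x$ be the laws of Poisson processes with intensities $\beta\nu$ and $\beta f_d\nu$, where $\beta=1-10\eta$. On $\cF_j$, the density of $\mathbb Q_x$ with respect to $\Pr$ is $Y_j^x=e^{\beta c}\prod f_j$, the product being over the trajectories. Put $Y^x_0=1$. Let $\mathcal A_x$ be the event that
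\[
Y_j^x\le N_j^{1-8\eta}\ \text{ for all }1\le j\le d,\quad\text{and at most $600L/\eta$ trajectories visit }x.
\]
We show that $\mathbb Q_x[\mathcal A_x]\ge e^{-H}$.

Let $\mathcal E_j$ be the set of trajectories with a live, excused $j$-bridge that visits $x$. A trajectory with $f_d>0$ that visits $x$ lies in some $\mathcal E_j$, and $\nu(\mathcal E_j)\le\delta_jM_j(x)\le1/\Theta_j$. The ratio $f_d/f_{j+1}$ does not involve the interiors of excused $j$-bridges, so $\int_{\mathcal E_j}f_d\,d\nu=\int_{\mathcal E_j}f_{j+1}\,d\nu$. The inequality $yz\le(y\log y-y+1)+e^z$, with $z=\log\Theta_j$, bounds this by $(I_{j+1}+1)/\log\Theta_j\le300/\eta$. Hence the condition on visits to $x$ has $\mathbb Q_x$-probability at least $1/2$.

Under $\mathbb Q_x$, the variable $\log Y_j^x=\beta c+\sum\log f_j$ has mean $\beta I_j\le(1-10\eta)h_j$. Split the sum into $S_j^+$, from the trajectories with $f_j>e$, and $S_j^-$, from the others. For $y>e$ we have $y\log y\le3(y\log y-y+1)$, so $S_j^+\ge0$ has mean at most $3h_j$. By Markov's inequality, it is at most its mean plus $\eta h_j$ with probability at least $\eta/4$. These events and the condition on visits are decreasing. By Harris's inequality they hold together with probability at least $(\eta/4)^L/2$.

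For $y\le e$ we have $y\log^2y=O(y\log y-y+1)$. So $S_j^-$ is compound Poisson, with summands at most $1$ and variance $O(h_j)$. By Bernstein's inequality it exceeds its mean by $\eta h_j$ with probability $e^{-\Omega(\eta^2H)}$. Altogether, by \eqref{eq:scales},
\[
\mathbb Q_x[\mathcal A_x]\ge\tfrac12(\eta/4)^L-Le^{-\Omega(\eta^2H)}\ge e^{-H}.
\]

\medskip\noindent\textbf{Step 4: the second moment.} For $x,y\in W'$, put $C_0=1$ and, for $1\le j<d$,
\[
C_j=\delta_j^{-2}\sum_{B}\E\bigl[(1-\xi_B^x)\one\{B\text{ visits }y\}\bigm|\cF_j\bigr],
\]
where $B$ runs over the $j$-bridges that are live for $x$. By \eqref{eq:dom}, $1-\xi_B^y\le\Pr[B\text{ visits }y\mid\cF_{j+1}]$. So the summand bounds the conditional covariance of $\xi_B^x$ and $\xi_B^y$. Conditional independence of the bridges yields
\[
\E\bigl[Y_{j+1}^xY_{j+1}^y\bigm|\cF_j\bigr]\le e^{C_j}Y_j^xY_j^y .
\]
Split according to the largest $j$ with $C_j\ge1$. Each later level costs a factor of at most $e$, and $Y_{j+1}^y\le N_{j+1}^{1-8\eta}$ on $\mathcal A_y$. Hence
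\begin{equation}\label{eq:second}
\E\bigl[Y_d^x\one_{\mathcal A_x}Y_d^y\one_{\mathcal A_y}\bigr]\le e^L\sum_{j=0}^{d-1}N_{j+1}^{1-8\eta}\,\E\bigl[Y_j^x\one\{Y_j^x\le n\}\,C_j\bigr].
\end{equation}

Let $1\le j<d$. A $j$-piece that reaches $y\in W'$ ends in a mark at $y$ with probability $\rho_j/M_j(y)\ge\rho_j/\Theta_j$. So from any start it visits at most $\Theta_j/\rho_j$ vertices of $W'$ in expectation. By the Markov property, it visits more than $i\lceil e\Theta_j/\rho_j\rceil$ of them with probability at most $e^{-i}$. A bridge consists of at most $J$ pieces. Taking $i=10\ell$, the $j$-bridges that visit more than $\ell^4\Theta_j/\rho_j$ vertices of $W'$ have mass at most $(Jk+n)e^{-10\ell}\le n^{-2}$. Furthermore $\E[Y_j^x\sum_B(1-v_j(B))]\le a_j\le\ell$, by \eqref{eq:info} and \eqref{eq:budget}. Therefore
\[
\frac1{|W'|}\sum_{y\in W'}\E\bigl[Y_j^x\one\{Y_j^x\le n\}C_j\bigr]\le\frac{2L}{|W|}\,\Theta_j^4\Bigl(\frac{\ell^5\Theta_j}{\rho_j}+1\Bigr)\le\frac{\Theta_j^6}{N_j}\le N_{j+1}^{-(1-8\eta)}.
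\]

Let $Z=|W'|^{-1}\sum_{x\in W'}Y_d^x\one_{\mathcal A_x}$. Step 3 gives $\E Z\ge e^{-H}$, and \eqref{eq:second} now gives $\E Z^2\le e^L(N_1+L)\le e^{3H}$. So with probability at least $e^{-5H}$, some vertex is visited by at most $600L/\eta$ trajectories. Delete each trajectory with probability $\eta$. All of these few are deleted with probability at least $\eta^{600L/\eta}\ge e^{-H}$, and the remaining intensity is at least $(1-11\eta)\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For (i), start with $W=V^*$. At least a quarter of the vertices of $W$ lie in $W^\circ$ and have score at least $1$. Remove them and repeat. After $O(\log n)$ rounds nothing is left, and Proposition~\ref{prop:upper} applies to each round. By \eqref{eq:prod}, a vertex outside $V^*$ is missed with probability at most $e^{-10\ell}$. By \eqref{eq:life}, a trajectory takes more than $\lceil(1+\eps)t\rceil$ steps with probability at most $e^{-20\ell}$. The failure probabilities sum to at most $\ell^{-3}$.

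For (ii), apply Proposition~\ref{prop:lower}. The Poisson process has fewer than $(1-12\eta)k$ points with probability at most $e^{-\eta^2k/2}$, and $k\ge r_0$. Together with \eqref{eq:life}, this gives
\[
\Cov\bigl(\mu,\lceil(1-12\eta)k\rceil,t_1\bigr)\le1-e^{-7H}.
\]
Now apply Theorem~\ref{thm:sharp} to $k_0=\lfloor(1-20\eta)k\rfloor\ge k^-$. Since $\eta^3r(\mu,k_0,t)/200\ge H/(400\eta)>7H$, its second alternative fails. So $\Cov(\mu,k_0,t)\le e^{-7H}\le\ell^{-3}$.

For (iii), run the rounds of (i), computing each score with relative error at most $\eta/2$. Accept a vertex if its estimate is at least $1-\eta/2$. Accepted vertices have score at least $1-\eta$, and the others have score at most $1$. If at most half of $W$ is accepted, answer no. Otherwise remove the accepted vertices of $W^\circ$, and answer yes once $W$ is empty. The two arguments above justify the answers.

It remains to bound the running time. The quantities $M$, $r_x$, $G_j$ and $\nu_j$ are obtained by rational linear algebra on polynomially many states, recording the vertex, the number of ticks and whether a mark has occurred. They determine the depths and $W^\circ$. For non-blank types, the recursion \eqref{eq:rec} is the matrix inversion \eqref{eq:matrix}. For the blank type, let $\widetilde G$ be the right-hand side of \eqref{eq:matrix}, and put $\Psi(F)=k\,\mu\,(F\diag(M)\,\zeta P)^J\one$. Then, for $0\le j<d-1$,
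\[
\nu_j(\varnothing)\,\bar w_j(\varnothing)=\Psi(\widetilde G)-\Psi(G_{j+1}\circ w_{j+1})+w_{j+1}(\varnothing)\,\Psi(G_{j+1}).
\]
The map $\bar w_j\mapsto w_j$ is $n$-Lipschitz, and $w_j\mapsto\bar w_{j-1}$ is a contraction from $L^1(\nu_j)$ to $L^1(\nu_{j-1})$. So polynomially many bits of precision suffice. Finally, it is enough to maximise over grid points. If $L\ge2$ then $\eta^{-4}\le\log n$, so the number of grid points is at most $\exp(O(\eta^{-1}\log^2\ell))=(nk)^{O(1)}$.
\end{proof}

\section{Application to Worst-Case Cover Times}\label{sec:worst}

We keep $r_0$ and $k^\pm$ from Section~\ref{sec:formula}. Thus $r_0=O_\eps(\log\log(nk))$.

\begin{corollary}\label{cor:worst}
Let $k\ge2r_0$, and let $T$ be the least $t\ge1$ such that $r(\mu,k,t)\ge r_0$ and $\Lambda(\mu,k,t)\ge1$ for every $\mu$. Then
\[
\tcov^{(k^+)}\le(1+2\eps)T+1\qquad\text{and}\qquad T\le\max\Bigl\{(1+\eps)\,\tcov^{(k^-)},\ 9r_0\,\thit^{(k)}\Bigr\}.
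\]
If the walks must share a start vertex, as in \cite{Alon}, then on undirected graphs a number $T$ satisfying the same two bounds can be computed deterministically in time polynomial in $n$, $k$ and $1/\eps$.
\end{corollary}

\begin{proof}
Given $k^+$ start vertices, apply Theorem~\ref{thm:main}(i) to their empirical distribution. They cover by time $\lceil(1+\eps)T\rceil$ with probability at least $1-\ell^{-3}$. From any positions, a given vertex is hit within $T$ steps with probability at least $1-e^{-r_0}$. So the expected time remaining after a failure is at most $2\ell T$, and the first bound follows.

For the second, put $s=\lceil2\thit^{(k)}\rceil$. Markov's inequality gives $\Pr_u[\tau_x>s]^k\le1/2$ for all $u$ and $x$. Hence $r(\mu,k,is)\ge k(1-2^{-i/k})\ge\min\{i,k\}/2$, and so $r(\mu,k,t)\ge r_0$ for all $t\ge\lceil2r_0\rceil s$. Note that $\lceil2r_0\rceil s\le9r_0\thit^{(k)}$. If such a $t$ is less than $T$, then $\Lambda(\mu,k,t)<1$ for some $\mu$, and Theorem~\ref{thm:main}(ii) gives $\tcov^{(k^-)}\ge(1-\ell^{-3})(t+1)$. This proves the second bound.

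For a common start, let $\mu$ range over the $n$ point masses and replace $\Lambda\ge1$ by the answer yes in Theorem~\ref{thm:main}(iii). The proof is unchanged. Undirected graphs have cover time $O(n^3)$, so by the second bound we may try $t=1,2,\dots$ in turn.
\end{proof}

\section{Conclusion \& Open Problems}

We have determined to first order which pairs $(k,t)$ suffice to cover an arbitrary Markov chain from an arbitrary start distribution, once every vertex is visited by $C_\eps\log\log(nk)$ walks in expectation. We have also shown that on undirected graphs no number of walks from a common start can beat the coupon collector's total of $n\log n$ steps.

The main open problem is the range $r=O(\log\log(nk))$. Our proof discards a bounded number of trajectories at each of $O_\eps(\log\log n)$ scales, and we do not know whether the condition $r\to\infty$ is enough for a first-order formula.

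The lower bound in Theorem~\ref{thm:main} needs independent, identically distributed starts. A version for prescribed starts would be a step towards placing the walks optimally. It would also be interesting to carry out the maximisation over all $\mu$ in Corollary~\ref{cor:worst} in polynomial time.

\begin{thebibliography}{99}
\bibitem{Ald} D. Aldous. Threshold limits for cover times. \emph{J. Theoret. Probab.} 4, 1991.
\bibitem{Alon} N. Alon, C. Avin, M. Kouck\'y, G. Kozma, Z. Lotker and M. Tuttle. Many random walks are faster than one. \emph{Combin. Probab. Comput.} 20, 2011.
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BKRU} A. Broder, A. Karlin, P. Raghavan and E. Upfal. Trading space for time in undirected $s$-$t$ connectivity. \emph{SIAM J. Comput.} 23, 1994.
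\bibitem{CCP} D. Capocaccia, M. Cassandro and P. Picco. On the existence of thermodynamics for the generalized random energy model. \emph{J. Stat. Phys.} 46, 1987.
\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni. Cover times for Brownian motion and random walks in two dimensions. \emph{Ann. of Math.} 160, 2004.
\bibitem{Der} B. Derrida. A generalization of the random energy model which includes correlations between energies. \emph{J. Physique Lett.} 46, 1985.
\bibitem{Ding} J. Ding. Asymptotics of cover times via Gaussian free fields: bounded-degree graphs and general trees. \emph{Ann. Probab.} 42, 2014.
\bibitem{DLP} J. Ding, J. Lee and Y. Peres. Cover times, blanket times, and majorizing measures. \emph{Ann. of Math.} 175, 2012.
\bibitem{DK} Q. Dubroff and J. Kahn. Linear cover time is exponentially unlikely. arXiv:2109.01237.
\bibitem{ER} K. Efremenko and O. Reingold. How well do random walks parallelize? \emph{APPROX-RANDOM}, 2009.
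\bibitem{ES} R. Els\"asser and T. Sauerwald. Tight bounds for the cover time of multiple random walks. \emph{Theoret. Comput. Sci.} 412, 2011.
\bibitem{Feige} U. Feige. A tight lower bound on the cover time for random walks on graphs. \emph{Random Structures Algorithms} 6, 1995.
\bibitem{HS} J. Hermon and P. Sousi. Covering a graph with independent walks. arXiv:2104.00665.
\bibitem{KKLV} J. Kahn, J. H. Kim, L. Lov\'asz and V. Vu. The cover time, the blanket time, and the Matthews bound. \emph{FOCS}, 2000.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Mat} P. Matthews. Covering problems for Markov chains. \emph{Ann. Probab.} 16, 1988.
\bibitem{Meka} R. Meka. A polynomial time approximation scheme for computing the supremum of Gaussian processes. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{RSS} N. Rivera, T. Sauerwald and J. Sylvester. Multiple random walks on graphs: mixing few to cover many. \emph{Combin. Probab. Comput.} 32, 2023.
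\bibitem{Zhai} A. Zhai. Exponential concentration of cover times. \emph{Electron. J. Probab.} 23, 2018.
\end{thebibliography}
\end{document}
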